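\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thh}{Theorem}[section]
\newtheorem{df}[thh]{Definition}
\newtheorem{lem}[thh]{Lemma}
\newtheorem{cor}[thh]{Corollary}
\newtheorem{prop}[thh]{Proposition}
\newtheorem{qu}[thh]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\der}{\partial}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Contractible threefolds with trivial Makar-Limanov invariant
and links between algebraic $(\CC,+)$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit smooth contractible affine threefolds $X$ with trivial
Makar-Limanov invariant. Each carries a $(\CC,+)$-action which cannot be
joined to a translation by any chain of links, and in particular by local
slice constructions. As an application, two open questions on affine
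$3$-space cannot both have a positive answer: either the Makar-Limanov
invariant does not characterise $\CC^3$ among smooth contractible threefolds,
or local slice constructions do not produce all $(\CC,+)$-actions on $\CC^3$.
We do not decide which of these holds.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth contractible complex affine threefold, and let $B=\CC[X]$.
An algebraic $(\CC,+)$-action on $X$ is given by a locally nilpotent
derivation $\delta$ of $B$, which we always assume to be non-zero. Its ring of
invariants is $A=\ker\delta$, and its \emph{quotient map} is $X\to\Spec A$. The
action is a \emph{translation} if $X$ is equivariantly isomorphic to
$\Spec A\times\CC$.

In \cite{Bo}, Bonnet gave a criterion for an action on $\CC^n$ to be a
translation, in terms of the fibres of its quotient map. One of its conditions
is that the fibres are connected outside a set of codimension $2$. The
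question behind that work was whether every free action on $\CC^3$ is a
translation. Kaliman answered it positively \cite{Ka}, and Kaliman and
Saveliev extended the answer to every smooth contractible affine threefold
\cite{K-S}. Two problems remain in dimension $3$: to recognise $\CC^3$ by its
actions, and to describe the actions that have fixed points.

For the first problem, the main tool is the \emph{Makar-Limanov invariant}
$\ML(X)$, the ring of functions invariant under all $(\CC,+)$-actions. It
distinguishes the Koras--Russell threefolds from $\CC^3$ \cite{ML,K-ML}.

\begin{qu}\label{qA}
Is $\CC^3$ the only smooth contractible affine threefold with $\ML(X)=\CC$?
\end{qu}

The analogous statement for surfaces is true \cite{Mi}. For threefolds it is
true if one of the actions is a translation \cite{D-G}. The cylinder over the
Russell cubic has trivial invariant \cite{Du} and is even flexible \cite{Po},
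but it has dimension $4$. The recent counterexamples to cancellation
\cite{OAI,ADWW} also have dimension at least $4$.

For the second problem, Freudenburg introduced the \emph{local slice
construction} \cite{Fr}. It replaces an action on $\CC^3$ by another one which
shares a non-constant invariant with it. He asked whether every action is
obtained from a translation by repeating this construction, up to a change of
derivation with the same kernel (see also \cite{Da2}). The following is a weak
form of his question.

\begin{qu}\label{qB}
Can every $(\CC,+)$-action on $\CC^3$ be joined to a translation by a finite
chain of actions, in which any two consecutive actions have a non-constant
common invariant?
\end{qu}

Our purpose is to show that these two expectations are incompatible. A
\emph{Danielewski surface} over a field $K$ is an algebra
$K[x,u,r]/(xu-\varphi(r))$, where $\varphi$ is a non-constant polynomial. The
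next notion comes from Daigle's description of the local slice construction
\cite{Da2}.

\begin{df}
Two actions on $X$ are \emph{linked} if they have a non-constant common
invariant $f$ such that $\CC(f)\otimes_{\CC[f]}B$ is a Danielewski surface over
$\CC(f)$.
\end{df}

Fix $\lambda\in\CC$ such that $q(h)=h^5+\lambda h^2+1$ has simple roots, for
instance $\lambda=0$. Set
$$
P=\CC[x,u,r],\qquad t=r^4-xu .
$$
The surface $t=0$ of $\CC^3$ contains the curve
$$
\Gamma:\quad (x,u,r)=\big(h^4q(h),\;q(h)^3,\;h\,q(h)\big),\qquad h\in\CC .
$$
Let $\nu$ be the order of vanishing at the generic point of $\Gamma$. From now
on, we set
$$
B=\{\,b\in P[1/t]\;:\;\nu(b)\geq 0\,\},\qquad X=\Spec B .
$$

\begin{thh}\label{main1}
$X$ is a smooth contractible affine threefold, and $\ML(X)=\CC$.
\end{thh}

\begin{thh}\label{main2}
The derivation $\der=t\,(x\,\der/\der r+4r^3\,\der/\der u)$ defines an action on
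$X$. Consider any action joined to it by a finite chain of links. Then its
quotient is a plane, and this plane contains a line over whose general points
the fibres have at least four connected components. In particular this action
is not a translation, and it has fixed points.
\end{thh}

\begin{cor}\label{alt}
If $X$ is not isomorphic to $\CC^3$, Question \ref{qA} has a negative answer.
If $X$ is isomorphic to $\CC^3$, Question \ref{qB} has a negative answer. So at
least one of these questions has a negative answer.
\end{cor}

We expect that $X$ is not isomorphic to $\CC^3$, but we have not been able to
prove it. This is where the present paper falls short: it reduces the matter
to one explicit isomorphism problem, without settling either question by
itself. Theorems \ref{main1} and \ref{main2} are unconditional. They show that
no argument using only smoothness, contractibility and the triviality of $\ML$
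can reduce every action to a translation by links.

The variety $X$ is an affine modification of $\CC^3$ in the sense of
\cite{K-Z}. Its smoothness and its homology are governed by the five branches
of $\Gamma$ at the origin. There we use a local model of the same kind as
Freudenburg's rank three examples \cite{Fr}. The links, on the other hand, are
governed by the degrees of the parametrisation of $\Gamma$. The new point is
that these two pieces of information need not match. If the factor $h^4$ is
moved from $x$ to $u$, the curve still has five branches of the same type at
the origin, but the construction gives $\CC^3$ and the action becomes linked to
a translation in two steps. We end with this example.

\section{A local model}

In this section, we describe the modification near a point where the centre
has five smooth branches.

\begin{lem}\label{local}
Let $T$ be a smooth affine curve, $R=\CC[T]$, and let $x\in R$ be an \'etale
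function with a single zero $o$. Let $g\in R[z]$ be monic of degree $5$, with
simple roots at $o$. Set $H=x^5g(r/x)\in R[r]$ and $t=r^4-xu\in R[u,r]$. Then
$$
R[u,r,1/t]\;\cap\;R[1/x][r,t,H/t]\;\simeq\;R[v,w,z]/(vw-g(z)).
$$
In this threefold the divisor $x=0$ is smooth. The set $x=t=0$ consists of five
disjoint lines, on which $u$ and $r$ vanish.
\end{lem}

\begin{proof}
Let $C=R[v,w,z]/(vw-g)$, and set $r=xz+v$ in $C$. By Taylor's formula we have
$H=vt$, where
$$
t=x^5w+\sum_{j=1}^5x^{5-j}v^{j-1}\,\frac{g^{(j)}(z)}{j!}.
$$
So $t\equiv v^4\equiv r^4$ modulo $x$, and $u=(r^4-t)/x$ belongs to the ideal
$(x,v)$ of $C$. The divisor $x=0$ is the smooth surface $vw=g(o,z)$. The set
$x=t=0$ is $x=v=0$, which is a union of five disjoint lines. As it has
codimension $2$ in a hypersurface, we get $C=C[1/x]\cap C[1/t]$.

The formulas above give $C[1/x]=R[1/x][r,t,H/t]$. There remains to show that
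$v,z,w$ belong to $C'=R[u,r,1/t]$. This is clear for $v=H/t$. Modulo $xC'$ we
have $t\equiv r^4$ and $H\equiv r^5$, so that $v\equiv r$ is invertible. Hence
$z=(r-v)/x$ lies in $C'$, and $(x,v)$ is the unit ideal of $C'$. Since $x^5w$
and $vw$ belong to $C'$, so does $w$.
\end{proof}

\section{Smoothness and contractibility}

In this section, we prove the first half of Theorem \ref{main1}. On $\Gamma$,
the function $y=x/r$ equals $h^3$, and
\begin{equation}\label{inv}
h=r-\lambda y-y^2 .
\end{equation}
So the parametrisation is an embedding where $r\neq0$. The projection of
$\Gamma$ to the $(x,r)$-plane has equation
$$
G(r,x)=(r^3-\lambda xr-x^2)^3-xr^5=0 .
$$
The value $h=0$ gives the smooth point $(0,1,0)$ of $\Gamma$. The five roots
$h_i$ of $q$ give five branches through the origin. On each of them $x$ is a
local coordinate and $r=x\,c_i(x)$, with $c_i(0)=h_i^{-3}$. These five numbers
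are distinct by (\ref{inv}).

We have $P[1/x]=\CC[x^{\pm1},r,t]$, and the ideal of $\Gamma$ in this ring is
$(t,G)$. Therefore
\begin{equation}\label{charts}
B[1/t]=\CC[t^{\pm1},x,r,u],\qquad B[1/x]=\CC[x^{\pm1},t,r,G/t].
\end{equation}

\begin{lem}\label{smooth}
The algebra $B$ is finitely generated and factorial, and its units are
constant. The threefold $X$ is smooth. The divisor $D=\{x=0\}$ of $X$ is smooth
and connected, and $\chi(D)=6$.
\end{lem}

\begin{proof}
The algebra $B$ is the union of the $P$-modules $t^{-j}\mathfrak p^{(j)}$, where
$\mathfrak p^{(j)}$ is the $j$-th symbolic power of the ideal of $\Gamma$. This
description commutes with \'etale base change. So finite generation and
smoothness can be checked \'etale locally on $\CC^3$.

Outside $\Gamma$, the map $X\to\CC^3$ is an isomorphism onto the set
$t\neq0$. Near a point of $\Gamma$ other than the origin, $\Gamma$ and the
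surface $t=0$ are smooth. So $\Gamma$ has equations $t=e=0$, and $X$ is the
smooth variety $e=tv$. At the point $(0,1,0)$ we may take $(r,t,e)$ as
coordinates. Then $(r,t,v)$ are coordinates on $X$, and $D$ is the smooth
surface $t=r^4$.

Near the origin, choose an \'etale neighbourhood $T$ of $0$ in the $x$-line on
which the $c_i$ are regular and the $c_i-c_j$ are invertible. Set
$g=\prod_i(z-c_i)$. The ring of Lemma \ref{local} consists of the elements of
$R[u,r,1/t]$ with non-negative order along the five branches. So it coincides
with $B\otimes_{\CC[x]}R$ over a neighbourhood of the origin. It is finitely
generated and smooth, and its divisor $x=0$ is smooth.

The part of $D$ where $r\neq0$ is $\CC^*\times\CC$. The rest consists of five
lines over the origin and one line over $(0,1,0)$. So $D$ is irreducible and
$\chi(D)=6$.

Finally $tB=\{b\in B:\nu(b)>0\}$ is a prime ideal, and $B[1/t]=P[1/t]$ is
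factorial with units $\CC^*t^{\mathbb Z}$. So $B$ is factorial by Nagata's
criterion, and its units are constant.
\end{proof}

\begin{prop}\label{contr}
$X$ is contractible.
\end{prop}

\begin{proof}
Let $U=X\setminus D$, which is the hypersurface $tv=G(r,x)$ of
$\CC^*\times\CC^3$. Let $E$ be its divisor $t=0$, and set $V=U\setminus E$. Then
$$
V\simeq(\CC^*)^2\times\CC,\qquad E\simeq(\CC\setminus\{hq=0\})\times\CC ,
$$
where $x,t$ are the coordinates on $(\CC^*)^2$. The group $\pi_1(V)=\mathbb Z^2$
is generated by the meridians of $D$ and $E$. It maps onto $\pi_1(X)$, so $X$
is simply connected.

Consider the Gysin sequence in integral homology:
$$
H_1(E)\longrightarrow H_2(V)\longrightarrow H_2(U)\longrightarrow
H_0(E)\longrightarrow H_1(V).
$$
The last map is injective, because $t$ winds once along a meridian of $E$. The
function $x=h^4q$ winds once along a small loop around $h_1$. So $(x,t)$ has
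degree $\pm1$ on the tube over this loop, and the first map is onto. Hence
$H_2(U)=0$. In the same way, the sequence
$$
H_2(U)\longrightarrow H_2(X)\longrightarrow H_0(D)\longrightarrow H_1(U)
$$
gives $H_2(X)=0$, since $x$ winds once along a meridian of $D$.

By the theorem of Andreotti and Frankel, $H_3(X)$ is free and the higher
homology groups vanish. Since
$$
\chi(X)=\chi(V)+\chi(E)+\chi(D)=0-5+6=1,
$$
we get $H_3(X)=0$. We conclude by Whitehead's theorem.
\end{proof}

\section{Recalls on Danielewski surfaces}

Let $K$ be a field of characteristic zero, and let
$S=K[x,u,r]/(xu-\varphi(r))$ be a Danielewski surface. Its units are the
elements of $K^*$. We call \emph{tame system} any triple obtained from
$(x,u,r)$ by a finite sequence of the operations
$$
(x,u,r)\mapsto(u,x,r),\qquad
(x,u,r)\mapsto\Big(x,\;\frac{\varphi(r+xp(x))}{x},\;r+xp(x)\Big),
\quad p\in K[x].
$$
A tame system generates $S$ and satisfies the same equation. The form
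$dx\wedge dr/x$ does not depend on the tame system, up to sign. The following
is Daigle's transitivity theorem \cite{Da1}. For $\deg\varphi=1$ it is
Rentschler's theorem.

\begin{thh}[Daigle]\label{daigle}
For any non-zero locally nilpotent $K$-derivation $\theta$ of $S$, there is a
tame system $(x_1,u_1,r_1)$ such that $\ker\theta=K[x_1]$.
\end{thh}

The fibres $x_1=c$ with $c\neq0$ are affine lines. If $\deg\varphi\geq2$, the
fibre $x_1=0$ is not. Moreover the $r_1^iu_1^j$ with $i<\deg\varphi$ form a
basis of $S$ over $K[x_1]$, so that in this case
\begin{equation}\label{slices}
\ker\theta^2=K[x_1]\oplus K[x_1]\,r_1 .
\end{equation}

\begin{lem}\label{systems}
Assume that $\deg\varphi\geq2$. Let $x',u',r'$ generate $S$, with
$x'u'=\psi(r')$ for some non-zero polynomial $\psi$. Then there is a tame system
such that
$$
x'=c\,x_1,\qquad r'=c'r_1+p(x_1),
$$
with $c,c'\in K^*$ and $p\in K[x_1]$. Moreover $\psi(c'r+p(0))$ is proportional
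to $\varphi(r)$.
\end{lem}

\begin{proof}
The polynomial $\psi$ is not constant, since $x'$ is not a unit. So $K[x']$ is
the kernel of a locally nilpotent derivation, and $K[x']=K[x_1]$ for some tame
system. The fibre $x_1=0$ is not a line. Thus it is the fibre $x'=0$, and
$\deg\psi\geq2$. Formula (\ref{slices}), applied to both presentations, gives
the form of $r'$. The last assertion follows by reduction modulo $x_1$.
\end{proof}

\section{The degree lemma}

In this section, we study how the degrees of two parametrised plane curves
change under tame operations.

A \emph{datum} consists of two pairs $(a,b)$ and $(\alpha,\beta)$ of
polynomials in one variable such that, setting $k=\deg a$ and $m=\deg\alpha$,
$$
a \text{ divides } b^m,\qquad \alpha \text{ divides } \beta^k .
$$
We identify $(a,b)$ with $(ca,\,c'b+a\,p(a))$ for any $c,c'\in\CC^*$ and any
polynomial $p$, and we do the same for $(\alpha,\beta)$. A \emph{move of the
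first kind} replaces some representative $(a,b)$ by $(b^m/a,\,b)$. A \emph{move
of the second kind} replaces some representative $(\alpha,\beta)$ by
$(\beta^k/\alpha,\,\beta)$. The \emph{initial datum} is
$$
(a,b)=(h^4q,\;hq),\qquad(\alpha,\beta)=(s^4,\;s).
$$

\begin{lem}[Degree lemma]\label{degree}
Any finite sequence of moves, starting from the initial datum, yields a datum.
It satisfies $k\geq9$ and $m\geq4$.
\end{lem}

\begin{proof}
Let $l$ and $n$ be the least degrees of $b$ and $\beta$ among all
representatives. For the initial datum we have $(k,l,m,n)=(9,6,4,1)$. Call a
move \emph{ascending} if it strictly increases $k$ or $m$. For a move of the
first kind, this means $m\deg b>2k$. Initially $ml>2k$ and $nk>2m$, so all
moves are ascending.

Let us show by induction that a non-empty sequence of ascending moves yields a
datum with the following properties.
\begin{itemize}
\item[(i)] $k\geq9$, $m\geq4$, $l\geq6$ and $n\geq1$.
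\item[(ii)] If the last move is of the first kind, then $ml<2k$ and $nk>2m$. If
it is of the second kind, then $nk<2m$ and $ml>2k$.
\item[(iii)] Every move from this datum is ascending, except the one which
undoes the last move.
\end{itemize}
Make an ascending move of the first kind with a representative $(a,b)$, and set
$\tilde a=b^m/a$ and $\tilde k=m\deg b-k>k$. The divisibility conditions still
hold. Since $m\deg b=k+\tilde k<2\tilde k$, we have $\deg b<\tilde k$. So up to
scalars, $(\tilde a,b)$ is the only representative whose second member has
degree less than $\tilde k$. Thus $\tilde l=\deg b\geq l$ and
$m\tilde l<2\tilde k$. The move made with this representative leads back to
$(a,b)$. Any other move of the first kind is ascending, because $m>2$.

There remains to check that $n\tilde k>2m$, which implies that all moves of the
second kind are ascending. This is clear if $nk>2m$. Otherwise $nk<2m$ by (ii),
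and
$$
n\tilde k\;\geq\;n(ml-k)\;>\;(nl-2)\,m\;\geq\;4m .
$$
The argument for a move of the second kind is symmetric. This proves the
induction. By (iii), any sequence of moves reduces to a sequence of ascending
moves, and the lemma follows from (i).
\end{proof}

\section{Frames}

We now attach data to certain actions on $X$. In this section and the next, the
letters $x,t,r,u,G,\Gamma,\nu$ refer to an arbitrary frame in the following
sense.

\begin{df}
A triple $(x,t,r)$ of elements of $B$ is a \emph{frame} if $x$ and $t$ have no
common factor and the following holds. There is a datum, obtained from the
initial one by moves, such that $(x,r)=(a,b)$ and $(t,r)=(\alpha,\beta)$ are
birational parametrisations of irreducible curves $G(r,x)=0$ and $F(r,t)=0$,
and
$$
B[1/t]=\CC[t^{\pm1},x,r,F/x],\qquad B[1/x]=\CC[x^{\pm1},t,r,G/t].
$$
\end{df}

By (\ref{charts}), the original triple $(x,t,r)$ is a frame, with $F=r^4-t$. The
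roles of $x$ and $t$ are symmetric, the two kinds of moves being exchanged. So
every statement below about $t$ has a counterpart about $x$.

Let $(x,t,r)$ be a frame. We may take $F$ and $G$ monic in $r$, of degrees $m$
and $k$. The divisibility conditions give $F(r,0)=r^m$ and $G(r,0)=r^k$. The
element $t$ is prime in $B[1/x]$, hence in $B$, and the same holds for $x$. The
element $u=F/x$ belongs to $B[1/t]\cap B[1/x]=B$. We set
$$
P_t=\CC[t,x,u,r]\subset B,\qquad
\Sigma=\Spec P_t/tP_t=\{xu=r^m\}.
$$
The divisor $t=0$ of $X$ is mapped into the curve $\Gamma\subset\Sigma$
parametrised by $(a,\,b^m/a,\,b)$. The formula for $B[1/x]$ shows that the
valuation $\nu$ of this divisor is the order of vanishing along $\Gamma$. So
$B$ is the set of elements of $P_t[1/t]$ on which $\nu\geq0$.

For any tame system $(x_1,u_1,r_1)$ on $\Sigma$, the restriction of $(x_1,r_1)$
to $\Gamma$ is obtained from $(a,b)$ by moves of the first kind. By the degree
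lemma:
\begin{equation}\label{four}
\text{$x_1$ has degree at least $4$ on $\Gamma$.}
\end{equation}

\begin{lem}\label{action}
For any frame, the form $\omega=dx\wedge dt\wedge dr/(xt)$ is regular and
nowhere zero on $X$. The formula $dx\wedge dt\wedge db=\der(b)\,\omega$ defines
a locally nilpotent derivation of $B$, with kernel $\CC[x,t]$.
\end{lem}

\begin{proof}
On the smooth hypersurfaces $\Spec B[1/t]$ and $\Spec B[1/x]$, the form $\omega$
is a unit times the Poincar\'e residue. The complement of their union has
codimension $2$. So $\omega$ is a volume form and $\der$ preserves $B$. On
$\CC[x^{\pm1},t^{\pm1},r]$ we have $\der=xt\,\der/\der r$. So $\der$ is locally
nilpotent, with kernel $B\cap\CC[x^{\pm1},t^{\pm1}]$. This ring is $\CC[x,t]$,
because $x$ is not constant on $t=0$ and $t$ is not constant on $x=0$.
\end{proof}

\begin{lem}\label{change}
Let $x',u',r'$ generate $P_t$ over $\CC[t]$, with $x'u'=F(r',t)$. Then
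$(x',t,r')$ is a frame.
\end{lem}

\begin{proof}
Apply Lemma \ref{systems} on $\Sigma$. Since both equations reduce to $r^m$, we
have $p(0)=0$. So the restriction $(a',b')$ of $(x',r')$ to $\Gamma$ is obtained
from $(a,b)$ by moves of the first kind. In particular $a'\neq0$, and $t$ does
not divide $x'$ in $B$.

We have $P_t[1/x']=\CC[x'^{\pm1},t,r']$. So $(a',b')$ is a birational
parametrisation of a curve $G'(r',x')=0$, and $(t,G')$ is the ideal of $\Gamma$
in this ring. An element $\sum_jp_j(x',r')\,t^j$ of $P_t[1/(x't)]$ satisfies
$\nu\geq0$ if and only if $G'^{\,|j|}$ divides $p_j$ for all $j<0$. This gives
$B[1/x']=\CC[x'^{\pm1},t,r',G'/t]$. The formula for $B[1/t]$ holds by
assumption, with the same polynomial $F$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main1}]
Take the original frame, and set $v=G/t$. By Lemma \ref{change} and its
symmetric version, $(u,t,r)$ and $(x,v,r)$ are frames. By Lemma \ref{action},
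the rings $\CC[x,t]$, $\CC[u,t]$ and $\CC[x,v]$ are rings of invariants. Since
$x,u,t$ are algebraically independent, the first two meet in $\CC[t]$. Since
$x,v,t$ are algebraically independent, $\CC[t]\cap\CC[x,v]=\CC$.
\end{proof}

\section{The link lemma}

In this section, we determine the links that start from an action preserving
$t$. Fix a frame $(x,t,r)$, and set $K=\CC(t)$ and
$B_K=K\otimes_{\CC[t]}B$. This is the Danielewski surface $xu=F(r,t)$. Let
$\delta$ be a locally nilpotent derivation of $B$ with $\delta(t)=0$, and let
$A=\ker\delta$. Recall that $A$ is factorially closed in $B$. By Theorem
\ref{daigle}, there is a tame system $(x_1,u_1,r_1)$ of $B_K$ such that
$K\otimes_{\CC[t]}A=K[x_1]$.

\subsection{Actions preserving $t$}

The difficulty is that $x_1$ and $r_1$ may have arbitrary denominators in $t$.
The next lemma controls them by a degeneration of $\delta$, in the manner of
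\cite{ML}.

\begin{lem}\label{inside}
Every $b\in B$ such that $\delta^2(b)=0$ belongs to $P_t$.
\end{lem}

\begin{proof}
The derivation $\delta$ preserves $P_t[1/t]$. For some $j\in\mathbb Z$, the
derivation $t^j\delta$ preserves $P_t$ and induces a non-zero locally nilpotent
derivation $\theta$ on $\Sigma$. Assume that $b=p/t^i$, with $i>0$ and
$p\in P_t\setminus tP_t$. The restriction $\bar p$ of $p$ to $\Sigma$ is
non-zero, vanishes on $\Gamma$, and satisfies $\theta^2(\bar p)=0$. By
(\ref{slices}), there is a tame system $(x_2,u_2,r_2)$ on $\Sigma$ such that
$\bar p=p_0(x_2)+p_1(x_2)r_2$. So on $\Gamma$, either $x_2$ is constant or $r_2$
is a rational function of $x_2$. In the second case $x_2$ has degree $1$ on
$\Gamma$. Both cases contradict (\ref{four}).
\end{proof}

\begin{lem}\label{quotient}
There is an element $y$ such that $A=\CC[t,y]$. Over a general point of the
line $t=0$, the fibre of the quotient map has at least four connected
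components.
\end{lem}

\begin{proof}
The first part follows the argument of Russell and Sathaye \cite{R-S}. Start
with $y\in A\cap K^*x_1$. Each $t-c$ is prime in $B$. If $y$ is congruent to a
constant $c'$ modulo $t-c$, replace $y$ by $(y-c')/(t-c)\in A$. This divides the
non-zero regular form $dy\wedge dt$ by $t-c$, so the process stops. Then $y$ is
transcendental modulo every $t-c$. Hence $K[y]\cap B=\CC[t,y]$, which is the
first assertion.

By Lemma \ref{inside}, $y$ belongs to $P_t$, and its restriction to $\Sigma$ lies
in $\ker\theta=\CC[x_2]$. It is not constant on $\Gamma$. By (\ref{four}), it has
degree at least $4$ on $\Gamma$. The divisor $t=0$ of $X$ dominates $\Gamma$, and
$y$ factors through $\Gamma$ on it. This gives the second assertion.
\end{proof}

\subsection{Links from these actions}

\begin{prop}[Link lemma]\label{link}
Let $f\in A\setminus\CC[t]$ be such that $B_L=L\otimes_{\CC[f]}B$ is a
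Danielewski surface over $L=\CC(f)$. Then, after adding a constant to $f$,
there is a frame of the form $(f,t,r')$.
\end{prop}

\begin{proof}
The proof has three steps.

\medskip\noindent
\emph{Step 1: we may assume that $A=\CC[t,f]$ and $f\in K^*x_1$.}

Any factor of $f-c$ in $B$ is a unit of $B_L$. So it lies in $L\cap B=\CC[f]$,
and every $f-c$ is irreducible. In particular $f$ is not constant on any line
$t=c$ of $\Spec A$.

By Theorem \ref{daigle}, we can write $B_L=L[\xi,\eta,s]/(\xi\eta-\psi(s))$,
with $L\otimes_{\CC[f]}A=L[\xi]$. All fibres of $\xi$ other than $\xi=0$ are
geometrically connected. So there is at most one irreducible curve in $\Spec A$
on which $f$ is non-constant and over which the general fibre is disconnected.
By Lemma \ref{quotient}, the line $t=0$ is such a curve. Since $t$ is prime in
$A$, we get $t\in L^*\xi$.

The equation $x_1=0$ defines another irreducible curve, which dominates the
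$t$-line. The general fibre over it has $m$ components. So $f$ is constant on
it, and we may assume that this constant is $0$. As $f$ is irreducible, we get
$f\in K^*x_1$. Thus $f=p_1(t)y+p_0(t)$. The polynomial $p_1$ has no root,
because $f$ is not constant on any line $t=c$. Hence $A=\CC[t,f]$.

\medskip\noindent
\emph{Step 2: construction of $r'$.}

Define a derivation $\Delta$ by
$$
df\wedge dt\wedge db=\Delta(b)\;t\,\omega .
$$
Since $f\in P_t$ and $t\omega$ is the Poincar\'e residue of the hypersurface
$xu=F$, the derivation $\Delta$ preserves $P_t$. On $B_K$ it kills $f$ and
satisfies $\Delta(r_1)=\pm f$. So $\Delta$ is locally nilpotent, and its kernel
in $P_t$ is $A$. Clearing denominators, we find $s_1\in P_t$ and a non-zero
$e_1\in\CC[t]$ such that
$$
\Delta(s_1)=e_1f,\qquad s_1=\pm e_1r_1 .
$$

On the smooth surface $B_L$, the relative forms $\omega/df$ and
$d\xi\wedge ds/\xi$ are nowhere zero. So they differ by a factor in $L^*$.
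Since $t\in L^*\xi$, this gives $\Delta(s)\in L^*$. Clearing denominators, we
find $s_2\in B$ such that $\Delta(s_2)$ is a non-zero element of $\CC[f]$. We
have $\delta^2(s_2)=0$, so $s_2$ lies in $P_t$ by Lemma \ref{inside}. Formula
(\ref{slices}) in $B_K$ shows that $f$ divides $\Delta(s_2)$. We write
$$
\Delta(s_2)=e_2f,\qquad 0\neq e_2\in\CC[f].
$$

Let us check that $P_t$ is faithfully flat over $A$. For any $c\in\CC$, the ring
$P_t/(t-c)$ is a Danielewski surface. The function $f$ is not constant on it,
since $(f-c')/(t-c)$ never belongs to $A$. It is killed by the reduction of
$\Delta$, which is non-zero because $\Delta(s_2)=e_2f$. By Theorem
\ref{daigle}, $f$ is a non-constant polynomial in the first member of a tame
system. So $\Spec P_t\to\Spec A$ is onto, with fibres of dimension $1$. As
$P_t$ is Cohen--Macaulay and $A$ is regular, this map is faithfully flat.

We now argue as for the plinth ideal in \cite{D-K}. The element $e_2s_1-e_1s_2$
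lies in $A\cap(e_1,e_2)P_t=(e_1,e_2)A$. So there are $a_1,a_2\in A$ such that
$$
e_2(s_1-a_1)=e_1(s_2-a_2).
$$
By flatness, $e_2$ is not a zero-divisor modulo $e_1$. So $r'=(s_1-a_1)/e_1$
belongs to $P_t$. It satisfies $\Delta(r')=f$ and $r'\in\pm r_1+K[f]$. The first
relation gives
\begin{equation}\label{cyl}
P_t[1/f]=\CC[t,f^{\pm1},r'] .
\end{equation}

\medskip\noindent
\emph{Step 3: $(f,t,r')$ can be turned into a frame.}

Modulo $fB_K$, we have $r_1\equiv\epsilon(r'-\gamma)$, with $\epsilon=\pm1$ and
$\gamma\in K$. Let $F_1\in\CC[t][r]$ be a primitive multiple of
$F(\epsilon(r-\gamma),t)$. Then $F_1(r',t)$ lies in $fB_K\cap P_t$, which equals
$fP_t$ by flatness. Set
$$
u'=F_1(r',t)/f,\qquad P'=\CC[t,f,u',r']\subset P_t .
$$
We have $K\otimes_{\CC[t]}P'=B_K$. The ring $P'/fP'\simeq\CC[t,r,u]/(F_1)$ has no
$\CC[t]$-torsion, so it embeds in $B_K/fB_K$. Hence $fP_t\cap P'=fP'$. Together
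with (\ref{cyl}), this yields $P'=P_t$.

For any $c\in\CC$, Lemma \ref{systems} applies to the generators $f,u',r'$ of
$P_t/(t-c)$. It shows that $F_1(r,c)$ has degree $m$. So the leading
coefficient of $F_1$ is constant. Looking at the coefficient of $r^{m-1}$, we
find that $\gamma\in\CC[t]$. Replace $r'$ by $\epsilon(r'-\gamma)$ and rescale
$u'$. We get generators $f,u',r'$ of $P_t$ over $\CC[t]$ with $fu'=F(r',t)$.
By Lemma \ref{change}, $(f,t,r')$ is a frame.
\end{proof}

\subsection{Proof of Theorem \ref{main2} and Corollary \ref{alt}}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mathcal K$ be the set of actions on $X$ that leave invariant one of the
first two members of some frame. The derivation $\der$ of the theorem is the
one that Lemma \ref{action} attaches to the original frame. So its action
belongs to $\mathcal K$.

Let us show that $\mathcal K$ is stable under links. Take an action in
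$\mathcal K$. By symmetry, we may assume that it preserves the member $t$ of a
frame $(x,t,r)$. Let a second action be linked to it by an invariant $f$. If
$f\in\CC[t]$, the second action preserves $t$, because its ring of invariants
is factorially closed. Otherwise, by the link lemma, $f$ is up to a constant
the first member of a frame. In both cases the second action belongs to
$\mathcal K$.

Lemma \ref{quotient} and its symmetric version describe the quotient map of
every action in $\mathcal K$. Such an action is not a translation, since the
fibres of a translation are connected. It has a fixed point, since a free
action on a smooth contractible affine threefold is a translation \cite{K-S}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alt}]
The first assertion is Theorem \ref{main1}. Assume that $X\simeq\CC^3$. We use
the following theorem of Daigle \cite{Da3}: if an irreducible polynomial
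$f\in\CC[x_1,x_2,x_3]$ is killed by two locally nilpotent derivations with
distinct kernels, then its generic fibre is a Danielewski surface over
$\CC(f)$.

If two actions on $\CC^3$ have a non-constant common invariant, they have an
irreducible one, by factorial closedness. So either they have the same ring of
invariants, or they are linked. In both cases, if one of them belongs to
$\mathcal K$, so does the other. Therefore no chain as in Question \ref{qB}
joins the action of $\der$ to a translation.
\end{proof}

\section{A few examples}

We return to the notation of the introduction.

\medskip\noindent
{\bf Example 1.} The three actions used for Theorem \ref{main1} are explicit.
With $v=G/t$ and $G_r=\der G/\der r$, they are generated by
$$
\begin{array}{lll}
\der(x)=0, & \der(u)=4r^3t, & \der(r)=xt,\\[2pt]
\der'(x)=4r^3t, & \der'(u)=0, & \der'(r)=ut,\\[2pt]
\der''(x)=0, & \der''(u)=4r^3v-G_r, & \der''(r)=xv .
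\end{array}
$$
The first two span the tangent planes of the fibres of $t$ at general points,
and $\der''(t)=xG_r\neq0$. So the group that they generate has a dense orbit on
$X$. Passing from $\der$ to $\der'$ changes $(k,m)=(9,4)$ into $(15,4)$. Passing
from $\der$ to $\der''$ changes it into $(9,5)$. Both moves are ascending.

\medskip\noindent
{\bf Example 2.} Replace $\Gamma$ by the curve
$$
\Gamma_0:\quad(x,u,r)=(q,\;h^4q^3,\;hq)
$$
of the same surface $t=0$. It also has five smooth branches at the origin, with
distinct tangents in the $(x,r)$-plane, and no other singular point. Its
projection to that plane has equation $x^5g(r/x)=0$, where $g(z)=q(z)-x$. So
Lemma \ref{local} applies with $T=\CC$, and the modification is
$$
\{vw=q(z)-x\}\;\simeq\;\CC^3 .
$$
Here $(k,m)=(5,4)$ and $n=1$, so that $nk<2m$. A move of the second kind
replaces $t$ by $v$ and lowers $m$ to $1$. The new action has ring of
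invariants $\CC[x,v]$. It shares the coordinate $v$ with the translation
$\der/\der z$ of $\CC[v,w,z]$, and it is linked to it.

For $\Gamma$ itself, the extra factor $h^4$ raises $k$ from $5$ to $9$. This
adds one line to the divisor $x=0$ and removes one from its complement, so the
Euler characteristic is unchanged. But it reverses the inequality $nk<2m$, and
no descending move is left.

\end{document}
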